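\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bd}{\mathrm{b}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title[The mCH equation on the half-line]{The modified Camassa--Holm equation on the half-line: existence without dressing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the initial-boundary value problem for the modified Camassa--Holm equation
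\[
m_t+\left((u^2-u_x^2+2u)m\right)_x=0,\qquad m:=u-u_{xx}+1,\qquad x\ge0.
\]
Karpenko and Shepelsky showed that data linked by the global relations belong to a unique solution, provided that an associated Riemann--Hilbert (RH) problem has a differentiable, decaying solution obeying a positivity condition. We give a short proof that uses neither dressing nor inverse spectral mappings. The solution is built by Picard iteration from one boundary function, and the global relations yield the other two through Cauchy's estimates and Gronwall's inequality. Solvability of the RH problem, differentiability and decay become conclusions, so that only positivity has to be assumed.
\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm (CH) equation has several integrable relatives with cubic nonlinearity. One of them is the modified Camassa--Holm (mCH) equation $m_t+((u^2-u_x^2)m)_x=0$, $m=u-u_{xx}$; see \cite{F95,OR96,Q06}. For solutions approaching a non-zero constant, its Cauchy problem was reduced to a Riemann--Hilbert (RH) problem in \cite{BKS20}. Existence results on the line that rest on the solvability of such RH problems can be found in \cite{YFL,KST}.

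After the background $1$ is subtracted, the equation in the frame moving with unit speed is
\begin{equation}\label{mch}
m_t+(\omega m)_x=0,\qquad m:=u-u_{xx}+1,\qquad \omega:=u^2-u_x^2+2u.
\end{equation}
Our subject is the initial-boundary value (IBV) problem for \eqref{mch} on $x\ge0$, $0\le t\le T<\infty$:
\begin{equation}\label{ibv}
u(x,0)=u_0(x),\qquad \partial_x^ju(0,t)=v_j(t)\quad(j=0,1,2),\qquad u(x,t)\to0\quad(x\to\infty).
\end{equation}
Throughout, the data are real and smooth, $u_0$ decays rapidly, and
\begin{equation}\label{signs}
m_0:=u_0-u_0''+1>0,\qquad m_\bd:=v_0-v_2+1>0,\qquad \omega_\bd:=v_0^2-v_1^2+2v_0\le0.
\end{equation}

This problem is overdetermined. Karpenko and Shepelsky \cite{KS} expressed the compatibility of the data by two \emph{global relations} between spectral functions. Their main result \cite[Proposition~7.1]{KS} states that compatible data belong to a unique solution, given parametrically by an RH problem. It assumes that this RH problem is solvable, that its solution is differentiable and decaying, and that the reconstructed $m$ is positive.

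Their proof follows the scheme of Fokas \cite{F02}, adapted to the CH equation in \cite{BS08}. A dressing argument derives the equation from the RH problem. Two further RH problems describe the inverse spectral mappings for the initial and the boundary values, and piecewise meromorphic factors transform the main RH problem into each of them. The recent two-component extension \cite{GZ} has the same structure, and we know of no other proof.

Here we argue in the opposite direction. In reciprocal variables, \eqref{mch} is an ordinary differential equation in $t$ that needs only the boundary function $v_0-v_1$. We solve it and let $\delta(t)$ measure the error in the two remaining boundary values. The global relations say that two isolated singularities in the spectral plane are removable, and Cauchy's estimates turn this into
\[
\delta(t)\le C\int_0^t\delta(s)\,\dd s .
\]
Hence $\delta=0$, and an energy identity continues the solution up to $t=T$. The solution of the RH problem is then written down explicitly. The dressing argument, both auxiliary RH problems and the transformations between the three problems are no longer needed. The result is also stronger: of the assumptions on the solution of the RH problem, only positivity remains.

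The Lax pair, the changes of variables, the spectral functions and the RH problem are those of \cite{BKS20,KS}, but every property of them that we use is proved below. Several of our tools have well-known models. Equations of CH type were solved as ODEs along characteristics in \cite{BC07,GL18}. The Volterra character of a global relation was exhibited for the nonlinear Schr\"odinger equation in \cite{BFS03}; see also the evolution of Weyl functions in \cite{S15}. Comparing two fundamental matrices through their quotient is familiar from Borg--Marchenko theorems (cf.\ \cite{B01}). Propositions~\ref{p:normal} and~\ref{p:jost} adapt classical asymptotic integration \cite{E89} and Jost estimates \cite{DT79}.

Section~\ref{s:2} contains the estimates for eigenfunctions. In Section~\ref{s:3} we solve the IBV problem in reciprocal variables, and in Section~\ref{s:4} we solve the RH problem. Section~\ref{s:5} returns to the variable $x$ and gives the main result, Theorem~\ref{t:main}.

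\begin{notations*}
The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, the standard basis vectors are $e_1,e_2$, and $N^{(j)}=Ne_j$. We write $f^*(\mu)=\overline{f(\bar\mu)}$, $\dot f=\partial_\mu f$ and $\mathbb C^\pm=\{\pm\Im\mu>0\}$. A function \emph{decays rapidly} if it and its derivatives decay faster than any power of the space variable, uniformly in $t$. Our $u,m,\omega$ carry tildes in \cite{KS}.
\end{notations*}

\section{Eigenfunctions and Spectral Functions}\label{s:2}

\subsection{The Lax pair}

Put $P=1+u+u_x$ and $Q=1+u-u_x$. Then $\omega=PQ-1$, $P_x=P-m$, $Q_x=m-Q$ and $\omega_x=(P-Q)m$. If $m>0$, put $\rho=1/m$ and define $y$ by $\dd y=m(\dd x-\omega\,\dd t)$, $y(0,0)=0$. In the variables $(y,t)$, equation \eqref{mch} becomes
\begin{equation}\label{sys}
\rho_t=P-Q,\qquad P_y=\rho P-1,\qquad Q_y=1-\rho Q.
\end{equation}
This system makes sense for any sign of $\rho$. It is the compatibility condition of
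\begin{equation}\label{lax}
F_y=UF,\quad F_t=VF,\qquad
U=\frac12\begin{pmatrix}-\rho&\lambda\\-\lambda&\rho\end{pmatrix},\quad
V=\begin{pmatrix}\lambda^{-2}&-Q/\lambda\\P/\lambda&-\lambda^{-2}\end{pmatrix}.
\end{equation}
The data determine the functions
\[
\rho_0\Bigl(\int_0^xm_0\Bigr)=\frac1{m_0(x)},\quad \rho_\bd=\frac1{m_\bd},\quad P_\bd=1+v_0+v_1,\quad Q_\bd=1+v_0-v_1,\quad \eta(t)=-\int_0^tm_\bd\omega_\bd .
\]
The line $x=0$ becomes the \emph{boundary curve} $y=\eta(t)$, and $\eta'\ge0$ by \eqref{signs}. We set
\[
\Omega_\tau=\{(y,t):0\le t\le\tau,\ y\ge\eta(t)\}.
\]

Introduce the spectral parameter $\mu$ by
\[
\lambda=-\frac{\mu+\mu^{-1}}2,\qquad \kappa=\frac{\ii(\mu-\mu^{-1})}2,\qquad p=\kappa\Bigl(\frac y2-\frac t{\lambda^2}\Bigr),\qquad D=(\mu-\ii)I+(1-\ii\mu)\sigma_1 .
\]
Then $\kappa^2=1-\lambda^2$, $\det D=2(\mu^2-1)$, and
\begin{equation}\label{gauge}
\begin{aligned}
DUD^{-1}&=-p_y\sigma_3-\frac{\rho-1}{2\kappa}(\sigma_3+\ii\lambda\sigma_2),\\
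DVD^{-1}&=-p_t\sigma_3+\frac{P-Q}{2\lambda}\sigma_1-\frac{P+Q-2}{2\lambda\kappa}(\lambda\sigma_3+\ii\sigma_2).
\end{aligned}
\end{equation}
These two matrices, and also $p\sigma_3$, have the symmetries
\begin{equation}\label{sym}
N(\bar\mu)=\sigma_1\overline{N(\mu)}\sigma_1,\qquad N(-\mu)=\sigma_2N(\mu)\sigma_2,\qquad N(1/\mu)=\sigma_1N(\mu)\sigma_1 .
\end{equation}
The set $|\kappa|=1$ consists of the circles $|\mu\pm1|=\sqrt2$. Let
\[
\mathcal C=\{\mu\in\mathbb C^+:|\kappa|>1\},\qquad \mathcal D=\{\mu\in\mathbb C^+:|\kappa|<1\};
\]
these are $\mathcal C_-$ and $\mathcal D_+$ in \cite{KS}. Since $p_y=\kappa/2$ and $p_t=(\kappa-\kappa^{-1})^{-1}$,
\begin{equation}\label{table}
\Re p_y<0\ \text{ in }\mathbb C^+,\qquad \Re p_t<0\ \text{ in }\mathcal C,\qquad \Re p_t>0\ \text{ in }\mathcal D .
\end{equation}

\subsection{Eigenfunctions near \texorpdfstring{$\lambda=\infty$ and $\lambda=0$}{infinity and zero}}

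We consider three limits:
\[
\text{(I) }\mu\to\infty\text{ in }\mathcal C,\qquad \text{(II) }\mu\to\ii\text{ in }\mathcal C,\qquad \text{(III) }\mu\to\ii\text{ in }\mathcal D .
\]
In (I) put $\eps=1/\mu$ and $k_1=k_2=1-\rho$. In (II) and (III) put $\eps=\lambda$, $k_1=(Q-1)/2$ and $k_2=(P-1)/2$. We call a column $N^{(j)}$ \emph{normal} in a given limit if
\[
N^{(j)}=c\,e_j+O(\eps),
\]
where $c\ne0$ does not depend on $\mu$, and $c=1$ in case (I).

Let $(y(s),t(s))$, $0\le s\le1$, be a smooth path, and let $\rho,P,Q$ be arbitrary smooth functions of $s$. An \emph{eigenfunction} along the path is a solution of
\begin{equation}\label{eig}
N'=LN+p'N\sigma_3,\qquad L:=D(y'U+t'V)D^{-1}.
\end{equation}
The two columns of this equation are uncoupled.

\begin{proposition}\label{p:normal}
Fix one of the three limits. Suppose that $N^{(j)}$ is normal at $s=0$ and that $(-1)^j\Re p'$ is bounded below, uniformly in $s$ and $\mu$. Then $N^{(j)}$ is normal for all $s$. If, in addition, $\mu$ moves along a curve on which $(-1)^j\Re p'\to+\infty$ uniformly in $s$, then
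\begin{equation}\label{ratio}
N_{3-j,j}/N_{jj}=\eps k_j+o(\eps)\qquad\text{for every }s>0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $K=I+\eps\left(\begin{smallmatrix}0&k_2\\k_1&0\end{smallmatrix}\right)$. We claim that
\begin{equation}\label{diagz}
K^{-1}\bigl((L+p'\sigma_3)K-p'[\sigma_3,K]-K'\bigr)=h(s)\sigma_3+R,\qquad R=O(\eps),
\end{equation}
where $h$ does not depend on $\mu$, and $h=0$ in case (I). By \eqref{gauge}, the matrices $L+p'\sigma_3$ and $p'[\sigma_3,K]$ both have the form
\[
\frac{y'}2(\rho-1)\sigma_2+O(\eps)\quad(\mu\to\infty),\qquad
\frac{t'}\lambda\begin{pmatrix}0&P-1\\1-Q&0\end{pmatrix}+O(1)\quad(\mu\to\ii).
\]
This settles case (I), and shows that near $\mu=\ii$ the left side of \eqref{diagz} is holomorphic in $\lambda$. There $\kappa=-\sqrt{1-\lambda^2}$ is even in $\lambda$, so the off-diagonal entries are odd. The trace is $-(\log\det K)'=O(\lambda^2)$. Hence the value at $\lambda=0$ is a multiple of $\sigma_3$, as claimed.

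Take $j=1$; the case $j=2$ is symmetric. Put $q=p-\int_0^sh$ and $w=K^{-1}N^{(1)}\exp(-\int_0^sh)$. By \eqref{eig} and \eqref{diagz},
\[
w(s)=\diag\bigl(1,\eul^{2q(s)-2q(0)}\bigr)w(0)+\int_0^s\diag\bigl(1,\eul^{2q(s)-2q(r)}\bigr)R(r)w(r)\,\dd r .
\]
The exponentials are bounded and $w(0)=ce_1+O(\eps)$. Gronwall's inequality bounds $w$, and then the equation gives $w(s)=ce_1+O(\eps)$. Under the additional assumption the exponentials tend to $0$, so $w_2(s)=o(\eps)$ by dominated convergence. This is \eqref{ratio}.
\end{proof}

On the unit circle $\lambda$ is real, and $\lambda\sim-(\mu-\ii)$, $p_t\to+\infty$ as $\mu\to\ii$. Consider a path with $t'>0$ along which $N^{(2)}$ is holomorphic in $\mathbb C^+$, and suppose that $N^{(2)}$ is normal in the limit (III) at $s=0$. Then \eqref{ratio} gives
\begin{equation}\label{Prec}
N_{22}(\ii)\ne0,\qquad P=1-2\dot N_{12}(\ii)/N_{22}(\ii).
\end{equation}
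By Cauchy's formula, $\dot N_{12}(\ii)$ and $N_{22}(\ii)$ are continuous in $s$, so \eqref{Prec} holds at $s=0$ as well.

\begin{proposition}\label{p:jost}
Let $\rho-1$ be real and rapidly decaying on a half-line $y\ge y_0$. For $\Im\mu\ge0$, $\mu\ne0,\pm1$, there is a unique \emph{Jost solution} $f$ of
\[
f_y=(DUD^{-1}-p_y)f,\qquad f\to e_2\quad(y\to\infty).
\]
The vector $\phi=(\mu^2-1)D^{-1}f$ is holomorphic in $\mathbb C^+$ and smooth up to $\mathbb R\setminus\{0\}$. As a second column, $f$ is normal in all three limits, and $\mu f_1\to1-\rho$ as $\mu\to\ii\infty$. For real $\mu$, $|f_2|^2-|f_1|^2=1$.
\end{proposition}

\begin{proof}
The problem is equivalent to the Volterra equation
\[
\phi(y)=(\mu^2-1)D^{-1}e_2+\frac12\int_y^\infty\Bigl(I+\bigl(\eul^{\kappa(z-y)}-1\bigr)D^{-1}\diag(1,0)D\Bigr)\sigma_3\,(\rho(z)-1)\phi(z)\,\dd z .
\]
The matrix $\kappa D^{-1}$ is regular at $\pm1$, and $\eul^{\kappa s}-1=\kappa\int_0^s\eul^{\kappa r}\dd r$. So the large bracket and its $\mu$-derivatives grow at most polynomially in $z-y$, locally uniformly for $\Im\mu\ge0$, $\mu\ne0$. The Neumann series therefore converges together with its $\mu$-derivatives.

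At $\mu=\ii$ the equation is diagonal and
\begin{equation}\label{fi}
f(y,\ii)=e_2\exp\Bigl(\frac12\int_y^\infty(\rho-1)\Bigr),
\end{equation}
which gives normality in (II) and (III). In (I), the proof of Proposition~\ref{p:normal} applies to the half-line traversed from $+\infty$, because $|R|\le C|\eps|(|\rho-1|+|\rho_y|)$ is integrable. Finally, for real $\mu$ the number $\kappa$ is imaginary and $\lambda$ is real, so $|f_2|^2-|f_1|^2$ is constant by \eqref{gauge}.
\end{proof}

\subsection{Spectral functions}

Let $(b,a)^{\mathsf T}=f(0,\mu)$, where $f$ is the Jost solution for $\rho_0$. Let $F_\bd(t,\lambda)$ solve $F_\bd'=(\eta'U+V)F_\bd$, $F_\bd(0)=I$, with the coefficients $\rho_\bd,P_\bd,Q_\bd$. It is holomorphic in $\lambda\ne0$, real for real $\lambda$, and has determinant $1$. With $\theta=p(\eta(T),T,\mu)$, put
\[
S=\begin{pmatrix}A^*&B\\B^*&A\end{pmatrix}:=DF_\bd(T)^{-1}D^{-1}\eul^{-\theta\sigma_3},\qquad d:=aA^*-bB^* .
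\]
The form of $S$ comes from \eqref{sym}. These are the spectral functions of \cite{KS}. On the real axis $|a|^2-|b|^2=|A|^2-|B|^2=1$, so $|a|\ge1$ and $|d|\ge1$ there.

Define a piecewise meromorphic matrix with determinant $1$ by
\begin{equation}\label{M0}
M_0=\begin{pmatrix}1/a&b\\0&a\end{pmatrix}\ \text{ in }\mathcal C,\qquad
M_0=\begin{pmatrix}A^*/d&b\\B^*/d&a\end{pmatrix}\ \text{ in }\mathcal D,
\end{equation}
and extend it to $\mathbb C^-$ by the first relation in \eqref{sym}. Uniqueness of the Jost solution gives $f(1/\bar\mu)=\overline{f(\mu)}$ and $f(-1/\mu)=-\sigma_3f(\mu)$, so $M_0$ satisfies all of \eqref{sym}. The eigenfunction along the boundary curve that starts from $M_0$ is
\[
M_\bd(t)=DF_\bd(t)D^{-1}M_0\,\eul^{p(\eta(t),t,\mu)\sigma_3}.
\]
Since $M_\bd(T)=\eul^{-\theta\sigma_3}S^{-1}M_0\eul^{\theta\sigma_3}$, we have
\begin{equation}\label{atT}
M_\bd^{(2)}(T)=\begin{pmatrix}(Ab-Ba)\eul^{-2\theta}\\d\end{pmatrix}\ \text{ in }\mathbb C^+\setminus\{\ii\},\qquad M_\bd^{(1)}(T)=\frac{e_1}d\ \text{ in }\mathcal D .
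\end{equation}

\subsection{Compatibility of the data}

The \emph{internal compatibility conditions} are
\begin{equation}\label{internal}
\begin{gathered}
\partial_x^ju_0(0)=v_j(0)\quad(j=0,1,2),\\
m_\bd'+2v_1m_\bd^2=0\quad\text{on every interval where }\omega_\bd\equiv0 .
\end{gathered}
\end{equation}
The \emph{global relations} are
\begin{equation}\label{GR}
(Ab-Ba)\,\eul^{-2\theta}=O(\eps)\qquad\text{as }\mu\to\infty\text{ and as }\mu\to\ii\text{ in }\mathbb C^+ .
\end{equation}
They differ from those in \cite[Section~2.4]{KS} only by factors that are bounded, with bounded inverses, in the limit concerned.

\begin{proposition}\label{p:bdry}
Assume \eqref{GR}. For $0\le t\le T$, both columns of $M_\bd(t)$ are normal in all three limits. Moreover, $M_\bd^{(2)}(t)$ is holomorphic in $\mathbb C^+$, and \eqref{Prec} holds with $N=M_\bd$ and $P=P_\bd$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{p:normal} along the boundary curve, using \eqref{table}.

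In (I) and (II), the first column $e_1/a$ is normal at $t=0$, and this propagates forward. At $t=T$ the $(12)$ entry is $O(\eps)$ by \eqref{atT} and \eqref{GR}. As $\det M_\bd=1$, the second column is normal at $t=T$, and this propagates backward.

In (III), the second column is normal at $t=0$, and this propagates forward. By \eqref{atT}, $d=c+O(\eps)$ with $c\ne0$. So the first column is normal at $t=T$, and this propagates backward.

The second column is holomorphic in $\mathbb C^+\setminus\{\ii\}$ and bounded near $\ii$, so the singularity is removable.
\end{proof}

\section{The mCH equation in \texorpdfstring{$y,t$}{y,t} variables}\label{s:3}

By a \emph{decaying solution} on $\Omega_\tau$ we mean a smooth real solution of \eqref{sys} with $\rho(y,0)=\rho_0(y)$, for which $\rho-1$, $P-1$ and $Q-1$ decay rapidly. Given such a solution, let $F$ solve \eqref{lax} with $F(0,0)=I$, and put
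\begin{equation}\label{M}
M(y,t,\mu)=DF(y,t,\lambda)D^{-1}M_0(\mu)\,\eul^{p(y,t,\mu)\sigma_3}.
\end{equation}
This matrix has determinant $1$ and is an eigenfunction along every path in $\Omega_\tau$.

\begin{proposition}\label{p:sol}
For every decaying solution, $M^{(2)}(\cdot,t,\mu)$ is the Jost solution for $\rho(\cdot,t)$. Moreover, $M=I+O(1/\mu)$ as $\mu\to\infty$, and \eqref{Prec} holds with $N=M$.
\end{proposition}

\begin{proof}
The first assertion holds at $t=0$ by the definition of $a$ and $b$. Fix $\mu\in\mathbb C^+\setminus\{\ii\}$. As $y\to\infty$, the coefficient in $M^{(2)}_t=(DVD^{-1}-p_t)M^{(2)}$ tends, uniformly in $t$, to $-p_t(\sigma_3+I)$. This matrix annihilates $e_2$, so $M^{(2)}\to e_2$ for all $t$.

Proposition~\ref{p:jost} now shows that $M^{(2)}$ is normal. In the limit (I), normality of $M^{(1)}$ propagates from the origin along $t=0$, and then along the curves $y=\eta(t)+\mathrm{const}$, which fill $\Omega_\tau$. Formula \eqref{Prec} applies along the same curves.
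\end{proof}

\begin{proposition}\label{p:exist}
If \eqref{internal} and \eqref{GR} hold, then there is a decaying solution on $\Omega_T$ with $(\rho,P,Q)=(\rho_\bd,P_\bd,Q_\bd)$ on the boundary curve.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{We solve \eqref{sys}, prescribing only $Q$ on the boundary curve.} For given $\rho(\cdot,t)$, the last two equations in \eqref{sys} are solved by
\begin{equation}\label{PQ}
\begin{aligned}
P(y)&=1-\int_y^\infty\eul^{-\int_y^z\rho}\,(\rho(z)-1)\,\dd z,\\
Q(y)&=1+(Q_\bd(t)-1)\,\eul^{-\int_{\eta(t)}^y\rho}-\int_{\eta(t)}^y\eul^{-\int_z^y\rho}\,(\rho(z)-1)\,\dd z .
\end{aligned}
\end{equation}
Let $E=\int_{\eta(t)}^\infty(\rho-1)^2\dd y$. Since $2\rho\ge1-(\rho-1)^2$, we have $\eul^{-\int_y^z\rho}\le\eul^{E/2}\eul^{-(z-y)/2}$ for $y\le z$. Fix $n\ge2$ and let $\|g\|=\sup_{y\ge\eta(t)}(1+y)^n|g(y)|$. Then
\begin{equation}\label{linear}
\|P-1\|+\|Q-1\|\le C_n\eul^{E/2}\bigl(1+\|\rho-1\|\bigr).
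\end{equation}
This norm dominates the $L^1$ and $L^2$ norms. The same kernel bound therefore shows that $\rho\mapsto(P,Q)$ is Lipschitz on sets where $\|\rho-1\|$ is bounded, uniformly in $t$.

Since $\eta$ is nondecreasing, the equation
\begin{equation}\label{picard}
\rho(y,t)=\rho_0(y)+\int_0^t(P-Q)(y,s)\,\dd s,\qquad (y,t)\in\Omega_\tau,
\end{equation}
involves only points of $\Omega_\tau$. Picard iteration solves it uniquely, for small $\tau$, among continuous functions with $\sup_t\|\rho-1\|<\infty$. By \eqref{linear} and Gronwall's inequality, the solution continues, with this norm bounded for every $n$, as long as $E$ stays bounded.

Suppose that $\rho-1$ has continuous derivatives up to order $k$, all decaying faster than any power. Then so do $P-1$ and $Q-1$ by \eqref{PQ}, $P_y$ and $Q_y$ by \eqref{sys}, and $\rho_y$ and $\rho_t$ by \eqref{picard}. By induction we have a decaying solution.

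\textbf{Step 2.} \emph{On any $\Omega_\tau$ where this solution exists, it has the other two boundary values.} In this step, $\rho,P,F,M$ are restricted to the boundary curve. Put
\[
\delta=\eta'\,|\rho-\rho_\bd|+|P-P_\bd| .
\]
We have $F'=\Lambda F$ and $F_\bd'=\Lambda_\bd F_\bd$, where $\Lambda$ and $\Lambda_\bd$ denote $\eta'U+V$ with the coefficients $(\rho,P,Q_\bd)$ and $(\rho_\bd,P_\bd,Q_\bd)$. On compact sets of $\lambda\ne0$, variation of constants gives
\begin{equation}\label{close}
|F(t,\lambda)-F_\bd(t,\lambda)|\le C\int_0^t\delta .
\end{equation}

By Propositions~\ref{p:bdry} and~\ref{p:sol}, both $M^{(2)}$ and $M_\bd^{(2)}$ are holomorphic in the disc $|\mu-\ii|\le\frac12$. On its boundary they differ by at most $C\int_0^t\delta$, by \eqref{close}. Cauchy's estimates give the same bound for the differences of their values and of their derivatives at $\ii$. The denominators in \eqref{Prec} are continuous and non-zero on $[0,\tau]$, so
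\begin{equation}\label{dP}
|P-P_\bd|\le C\int_0^t\delta .
\end{equation}

Next, let $H=FF_\bd^{-1}=D^{-1}MM_\bd^{-1}D$. By the same propositions, $H\to I$ as $\lambda\to\infty$ in the closed lower half-plane. Since $H$ is holomorphic in $\lambda\ne0$ and real for real $\lambda$, this holds in all directions. Thus $H=I+H_1(t)/\lambda+\cdots$. Cauchy's estimate on $|\lambda|=1$ and \eqref{close} give $|H_1|\le C\int_0^t\delta$. The constant term in the Laurent expansion of $H'=\Lambda H-H\Lambda_\bd$ reads
\[
\eta'(\rho-\rho_\bd)\sigma_3=\ii\eta'[\sigma_2,H_1].
\]
Together with \eqref{dP}, this yields $\delta(t)\le C\int_0^t\delta$. Hence $\delta\equiv0$.

So $P=P_\bd$, and $\rho=\rho_\bd$ on the closure of $\{\eta'>0\}$. By \eqref{internal}, $\rho=\rho_\bd$ also at $t=0$. On each remaining interval $\eta$ is constant, and \eqref{sys} and \eqref{internal} give $\rho'=P_\bd-Q_\bd=2v_1=\rho_\bd'$. The two functions agree at the left endpoint, and hence throughout.

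\textbf{Step 3.} \emph{The solution reaches $t=T$.} By \eqref{sys},
\[
\partial_t(\rho-1)^2=-2\,\partial_y\bigl((P-1)(Q-1)\bigr).
\]
Using Step 2, we obtain $E'=2(v_0^2-v_1^2)-\eta'(\rho_\bd-1)^2\le2v_0^2$. So $E$ is bounded in terms of the data, and Step 1 continues the solution to $\Omega_T$.
\end{proof}

\section{The Riemann--Hilbert problem}\label{s:4}

Let $\Sigma=\mathbb R\cup\{|\kappa|=1\}$, oriented so that $\mathcal C$ and the mirror image of $\mathcal D$ lie on its $+$ side. By \eqref{M0}, the matrix $J_0:=M_{0+}^{-1}M_{0-}$ equals
\[
\begin{pmatrix}1&-\frac b{a^*}\\[2pt]\frac{b^*}a&\frac1{aa^*}\end{pmatrix},\qquad
\begin{pmatrix}\frac1{dd^*}&\frac{Ab-Ba}{d^*}\\[2pt]\frac{B^*a^*-A^*b^*}d&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\\frac{B^*}{ad}&1\end{pmatrix},\qquad
\begin{pmatrix}1&-\frac B{a^*d^*}\\0&1\end{pmatrix}
\]
on $\mathbb R\cap\{|\kappa|>1\}$, on $\mathbb R\cap\{|\kappa|<1\}$, on the upper arcs and on the lower arcs, respectively. This is the jump matrix of \cite[Section~5]{KS}.

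From now on we make the assumptions under which the RH problem is posed there. Namely, $d$ has finitely many zeros $\mu_j$ in $\mathcal D$, they are simple, and $a(\mu_j)\ne0$. Also, $d$ does not vanish on the upper arcs, so that $J_0$ is defined.

\medskip
\textbf{The RH problem.} Given $(y,t)$, find a matrix $\hat M$, meromorphic in $\mathbb C\setminus\Sigma$, with the following properties.
\begin{enumerate}
\item $\hat M$ is bounded near the self-intersections of $\Sigma$, which include $\pm\ii$. Away from these points and from $0,\pm1$, it has continuous boundary values, and
\[
\hat M_-=\hat M_+\,\eul^{-p\sigma_3}J_0\,\eul^{p\sigma_3}.
\]
\item $\hat M=I+O(1/\mu)$ as $\mu\to\infty$.
\item $(\mu^2-1)D^{-1}\hat M$ is bounded as $\mu\to\pm1$ in $\mathbb C^+$.
\item $\hat M$ has the symmetries \eqref{sym}.
\item The only poles in $\mathbb C^+$ are simple poles of the first column at the points $\mu_j$, where
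\[
\Res_{\mu_j}\hat M^{(1)}=c_j\hat M^{(2)}(\mu_j),\qquad c_j=\bigl(B^*\eul^{2p}/(a\dot d)\bigr)\big|_{\mu=\mu_j}.
\]
\end{enumerate}

The residue conditions in $\mathbb C^-$ follow from (4). In \cite{KS}, $\hat M$ has at most simple poles at $\pm1$, with residues whose columns are multiples of $(1,\pm1)^{\mathsf T}$. This implies (3), because $(\mu^2-1)D^{-1}$ annihilates that vector at $\mu=\pm1$. So every solution of the problem RH$^{(xt)}$ of \cite{KS} solves the problem above.

\begin{proposition}\label{p:RH}
Let $(\rho,P,Q)$ be a decaying solution on $\Omega_T$ with the boundary values $(\rho_\bd,P_\bd,Q_\bd)$. Then \eqref{GR} holds, and for each $(y,t)\in\Omega_T$ the matrix \eqref{M} is the only solution of the RH problem. For $t<T$ the limits
\begin{equation}\label{coeff}
\hat\eta_2=\lim_{\mu\to\ii\infty}\mu M_{12},\qquad
\hat a_1=\lim_{\mu\to\ii}M_{11},\qquad
\hat a_2=\lim_{\mu\to\ii}\frac{M_{12}}{\mu-\ii},\qquad
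\hat a_3=\lim_{\mu\to\ii}\frac{M_{21}}{\mu-\ii}
\end{equation}
exist, the last three being taken along the unit circle, and
\begin{equation}\label{recon}
\rho=1-\hat\eta_2,\qquad P=1-2\hat a_1\hat a_2,\qquad Q=1-2\hat a_3/\hat a_1 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Behavior at $\infty$ and $\ii$.} On the boundary curve $M=M_\bd$. So $M_\bd^{(2)}(T)$ is a value of a Jost solution, and \eqref{GR} follows from \eqref{atT} and Proposition~\ref{p:jost}.

By Proposition~\ref{p:bdry}, both columns of $M$ are normal on the boundary curve. In the limits (II) and (III), $p_y$ is bounded, so normality propagates horizontally to all of $\Omega_T$. Thus $M$ is bounded near $\ii$, and $\hat a_1=1/M_{22}(\ii)$. The formula for $Q$ is \eqref{ratio} with $j=1$, applied along the curves $y=\eta(t)+\mathrm{const}$ traversed backward from $t=T$. Property (2) and the formulas for $\rho$ and $P$ are contained in Propositions~\ref{p:jost} and~\ref{p:sol}.

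\textbf{Step 2.} \emph{The remaining conditions.} Suppose that $a(\mu)=0$ with $\mu\in\mathbb C^+$, and extend $\rho_0$ by $1$ to $y<0$. Then $\psi=D^{-1}f\eul^{\kappa y/2}$ solves $\psi_y=U\psi$ and decays as $y\to\pm\infty$. Since
\[
2\,\partial_y\Im(\psi_1\bar\psi_2)=|\psi|^2\Im\lambda,
\]
$\lambda$ is real, that is, $|\mu|=1$. As $a(\ii)\ne0$, all zeros of $a$ lie in $\mathcal D$, where \eqref{M0} does not involve $1/a$.

At $\mu_j$ we have $(A^*,B^*)=(B^*/a)(b,a)$. The factor $DFD^{-1}$ in \eqref{M} satisfies \eqref{sym} and is holomorphic away from $0,\pm1,\pm\ii$. So $M$ inherits (1), (4) and (5) from $M_0$.

Near $\pm1$, the function $(\mu^2-1)^2d$ is smooth up to the real axis, where $|d|\ge1$. By Taylor's formula, $1/d$ is bounded near these points. Since $(\mu^2-1)D^{-1}S$ and $\phi$ are bounded too, so is $(\mu^2-1)D^{-1}M_0$. Property (3) follows from \eqref{M}.

\textbf{Step 3.} \emph{Uniqueness.} Let $\hat M$ be any solution, and put $X=D^{-1}\hat MM^{-1}D$. The jumps cancel. So do the poles, because right multiplication by $\left(\begin{smallmatrix}1&0\\-c_j/(\mu-\mu_j)&1\end{smallmatrix}\right)$ makes both $\hat M$ and $M$ regular at $\mu_j$. From $D(1/\mu)=\mu^{-1}\sigma_1D(\mu)$ we get $X(1/\mu)=X(\mu)$. Hence $X$ is holomorphic on the Riemann sphere except possibly at $\pm1$, and $X(\infty)=I$.

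By (3), $M^{-1}D=(\det D)\operatorname{adj}(D^{-1}M)$ is bounded near $\pm1$, so $X$ has at most simple poles there. The substitution $\mu\mapsto1/\mu$ reverses the sign of their residues, which must therefore vanish. By Liouville's theorem, $X=I$.
\end{proof}

\begin{remark}
In the generic case treated in \cite[Section~7]{KS}, $1/d=O(\mu\mp1)$, so $M^{(1)}$ is bounded near $\pm1$. The singular part of $M^{(2)}=D\phi/(\mu^2-1)$ lies in the range of $D(\pm1)$, which is spanned by $(1,\pm1)^{\mathsf T}$. Together with \eqref{sym}, this is exactly the form at $\pm1$ prescribed in \cite{KS}.

Our sign of $\hat\eta_2$ is that of \cite[Section~6]{KS}. The expansion at $\infty$ in \cite[Section~5]{KS} is printed with the opposite sign, which is inconsistent with the formula $m=1/(1-\hat\eta_2)$ used there.
\end{remark}

\section{Initial Boundary Value Problem}\label{s:5}

A \emph{solution of the IBV problem} is a continuous function $u$ on $[0,\infty)\times[0,T]$ that satisfies \eqref{ibv} for $0\le t\le T$ and is a classical solution of \eqref{mch} for $0\le t<T$. The latter means that $u,u_x,u_{xx}$ are of class $C^1$ there and that \eqref{mch} holds.

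\begin{theorem}\label{t:main}
Let the data satisfy the sign conditions \eqref{signs}, the internal compatibility conditions \eqref{internal} and the global relations \eqref{GR}. Let the zeros of $d$ be as in Section~\ref{s:4}.
\begin{enumerate}[\upshape(a)]
\item The RH problem has a unique solution for every $(y,t)\in\Omega_T$, and this solution is smooth in $(y,t)$. The functions $\hat\eta_2$, $\hat a_1-1$, $\hat a_2$, $\hat a_3$ given by \eqref{coeff} are smooth and decay rapidly.
\item If $1-\hat\eta_2>0$ for $y\ge\eta(t)$, $0\le t<T$, then the IBV problem \eqref{mch}, \eqref{ibv} has a unique solution. For $t<T$ it is given parametrically by
\begin{equation}\label{param}
u=-\hat a_1\hat a_2-\frac{\hat a_3}{\hat a_1},\quad
u_x=-\hat a_1\hat a_2+\frac{\hat a_3}{\hat a_1},\quad
m=\frac1{1-\hat\eta_2},\quad
x=\int_{\eta(t)}^y\bigl(1-\hat\eta_2(z,t)\bigr)\,\dd z .
\end{equation}
\end{enumerate}
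\end{theorem}

This contains \cite[Proposition~7.1]{KS}: under the hypotheses of that proposition, the assumed solution of the RH problem coincides on $\Omega_T$ with the one in (a), and its hypothesis (4c) gives the positivity in (b).

\begin{proof}
Part (a) follows from Propositions~\ref{p:exist} and~\ref{p:RH}, together with \eqref{fi} for $\hat a_1$. For part (b), let $(\rho,P,Q)$ be the solution from Proposition~\ref{p:exist}, and put
\[
x=\int_{\eta(t)}^y\rho(z,t)\,\dd z,\qquad u=\frac{P+Q}2-1,\qquad m=\frac1\rho,\qquad \omega=PQ-1 .
\]

\textbf{Step 1.} \emph{The equation.} For $t<T$ we have $\rho>0$, and $\rho\to1$ as $y\to\infty$. So $y\mapsto x$ is a diffeomorphism of $[\eta(t),\infty)$ onto $[0,\infty)$. By \eqref{sys}, $\rho_t=\omega_y$. Since $\eta'\rho_\bd=-\omega_\bd$, it follows that $x_t=\omega$. Thus $\dd y=m(\dd x-\omega\,\dd t)$, and the closedness of this form means $m_t+(\omega m)_x=0$ in the variables $(x,t)$. Next, $\partial_x=m\partial_y$ gives $P_x=P-m$ and $Q_x=m-Q$. Hence $u_x=(P-Q)/2$ and $u_{xx}=u+1-m$. This proves \eqref{mch}, and \eqref{param} follows from \eqref{recon}.

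\textbf{Step 2.} \emph{The data.} For $t<T$, the boundary values and the decay are given by Proposition~\ref{p:exist}. At $t=0$ we have $m=m_0$. So $u(\cdot,0)$ and $u_0$ solve the same second order ODE with the same Cauchy data at $x=0$, and they coincide.

At $t=T$ we still have $\rho\ge0$, and $u_y=\rho(P-Q)/2$. So $u$ is constant on each interval on which $x$ is constant. As $(y,t)\mapsto(x,t)$ is proper, $u$ is a continuous function of $(x,t)$ up to $t=T$. Since $\rho>0$ near the boundary curve and for large $y$, conditions \eqref{ibv} hold at $t=T$ too.

\textbf{Step 3.} \emph{Uniqueness.} Let $\check u$ be another solution, with corresponding $\check m$ and $\check\omega$, and put $w=\check m-m$. Then
\begin{gather*}
(\check u-u)(x,t)=-\int_0^x\sinh(x-\xi)\,w(\xi,t)\,\dd\xi,\\
w_t+\omega w_x=-(\check\omega-\omega)\check m_x-2(\check u_x\check m^2-u_xm^2).
\end{gather*}
Fix $\tau<T$ and $Y>\eta(T)$. For $t\le\tau$, let $W(t)$ be the maximum of $|w(x,t)|$ over $0\le x\le x(Y,t)$. On this compact region the two identities give $|w_t+\omega w_x|\le CW(t)$. Integrating along the lines $y=\mathrm{const}$ from $t=0$, we get $W(t)\le C\int_0^tW$. Hence $w=0$ and $\check u=u$.
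\end{proof}

The converse, which includes the representation result \cite[Proposition~5.4]{KS}, is now immediate.

\begin{proposition}\label{p:conv}
Let $u$ be a smooth, rapidly decaying solution of \eqref{mch} on $[0,\infty)\times[0,T]$ whose data satisfy \eqref{signs}, and let the zeros of $d$ be as in Section~\ref{s:4}. Then \eqref{GR} holds, $1-\hat\eta_2>0$, and $u$ is given by \eqref{param}.
\end{proposition}

\begin{proof}
Since $\omega$ is bounded and $\omega(0,t)\le0$, the characteristics $\dd x/\dd t=\omega$ run backward to $t=0$ without leaving $x\ge0$. Along them $\dd m/\dd t=-\omega_xm$, so $m>0$. Thus $u$ defines a decaying solution of \eqref{sys} on $\Omega_T$, and Proposition~\ref{p:RH} applies.
\end{proof}

\section{Concluding remarks}

Step 2 in the proof of Proposition~\ref{p:exist} shows what each global relation does. Once $u_0$, $v_0-v_1$ and the boundary curve are fixed, the relation at $\mu=\ii$ controls $u+u_x$ on the boundary, and the relation at $\mu=\infty$ controls the outgoing values of $m$.

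By Proposition~\ref{p:conv}, the positivity assumption in Theorem~\ref{t:main}(b) is necessary for a smooth, rapidly decaying solution to exist. We make no claim about the RH problem for $y<\eta(t)$, which corresponds to no point of the half-line. Nor do we treat the case $\omega(0,t)\ge0$, for which a representation is outlined in the appendix of \cite{KS}.

\end{document}
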